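\documentclass[10pt]{amsart}
\usepackage[hmargin=3.2cm,vmargin=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbf Q}\newcommand{\Z}{\mathbf Z}\newcommand{\C}{\mathbf C}
\newcommand{\FF}{\mathbf F}\newcommand{\V}{\mathbb V}\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathbb L}\newcommand{\fS}{\mathfrak S}\newcommand{\s}{\mathbf s}
\newcommand{\gen}{\mathrm{gen}}\newcommand{\f}{\mathrm{fin}}\newcommand{\IH}{I\!H}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\GL}{GL}\DeclareMathOperator{\Gal}{Gal}

\title[Local systems on a Picard modular surface]{Cohomology of local systems on the Picard modular surface of level $\sqrt{-3}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
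Let $X$ be the Picard modular surface of level $\sqrt{-3}$ over the Eisenstein integers. We compute the compactly supported cohomology of every irreducible algebraic local system on $X$, in each degree, as an $\fS_4$-equivariant Galois representation up to semisimplification. This gives an explicit Eichler--Shimura formula of the form conjectured by Bergstr\"om and van der Geer. As an application we find all endoscopic lifts among vector-valued Picard cusp forms of this level and of weight at least three.
\end{abstract}

\maketitle

\section{Introduction}

The Eichler--Shimura formula of Deligne (1971) expresses the cohomology of local systems on the moduli of elliptic curves through cusp forms. It is explicit enough that one can compute Hecke eigenvalues by counting curves over finite fields. For higher-dimensional Shimura varieties, a formula of this kind has to account for many more terms, coming from the boundary and from forms lifted from smaller groups.

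This article concerns the moduli space of Picard curves $y^3=(x-e_1)\cdots(x-e_4)$. It is an open subset of a quotient $X$ of the complex $2$-ball, and $\fS_4$ acts by permuting the $e_j$. On the basis of point counts, Bergstr\"om and van der Geer (2022) conjectured an $\fS_4$-equivariant identity
\begin{equation}\label{conj}
\sum_q(-1)^q[H^q_c(X,\V)]=\mathsf S+e_{\mathrm{extr}}
\end{equation}
for each irreducible algebraic local system $\V$. Here $e_{\mathrm{extr}}$ is an explicit combination of Hecke characters and motives of elliptic modular forms. The traces of Frobenius on $\mathsf S$ are the traces of Hecke operators on the \emph{genuine} Picard cusp forms, those which are not endoscopic lifts. Their conjecture includes a list of the lifts.

We prove a formula of the form \eqref{conj} and determine the lifts. We also go beyond the Euler characteristic and compute each cohomology group separately. Our formula is arranged differently from theirs, and we have not translated one into the other term by term. What we claim is \eqref{conj} with the term $e_{\mathrm{extr}}$ given by Theorem \ref{main}.

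The general theory of Picard modular surfaces is well developed. The intersection cohomology is described in terms of automorphic representations in (Langlands and Ramakrishnan 1992). The Eisenstein cohomology was studied by Harder (1987), and compactly supported Euler characteristics by Keranen (2016). On the explicit side, one family of lifts goes back to Kudla (1979), and eigenforms of small weight were constructed by Finis (1998) and by Cl\'ery and van der Geer (2013).

We go through the discrete spectrum type by type, and then use the residual spectrum to decide which classes are inner. This is the method applied by Petersen (2015) to the moduli of abelian surfaces. Two further steps are needed here. First, the group and the level are both ramified at $3$, so we must find the $\fS_4$-type and the endoscopic sign of each member of the relevant local packets. Second, the individual cohomology groups depend on whether certain central $L$-values vanish. We show by a congruence modulo $7$ that they vanish only when the functional equation forces them to. The final formula therefore involves no undetermined vanishing conditions.

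Section 2 states the results. Section 3 collects the facts about $\mathrm U(3)$ that we quote, and Section 4 contains the proofs.

\section{Statement of results}

Put $\varpi=\sqrt{-3}$ and $F=\Q(\varpi)\subset\C$. Let $\mathcal O$ be the ring of integers of $F$, and $\omega$ the quadratic character of $F/\Q$. Let $G$ be the unitary group of the form $z_1\bar z_2+z_2\bar z_1+z_3\bar z_3$ on $\mathcal O^3$, and let $\Gamma\subset G(\Z)$ be the kernel of reduction modulo $\varpi$. Then
$$G(\Z)/\Gamma=\mathrm O_3(\FF_3)=\fS_4\times\{\pm1\},\qquad \fS_4=\mathrm{SO}_3(\FF_3).$$
The irreducible representations of $\fS_4$ are written $\s_4$ (trivial), $\s_{3,1}$, $\s_{2,2}$, $\s_{2,1^2}$ and $\s_{1^4}$ (sign).

Let $X$ be the stack over $F$ of principally polarized abelian threefolds with an $\mathcal O$-action of signature $(2,1)$ and a level $\varpi$ structure. Then $X(\C)$ is the quotient of the ball by $\Gamma$. Its Baily--Borel compactification is $\mathbf P^2$, with four cusps permuted by $\fS_4$.

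Fix an isomorphism $\overline\Q_\ell\cong\C$. Each prime of $\mathcal O$ other than $(\varpi)$ has a unique generator $\nu\equiv1\pmod3$. Let $\LL^{m,n}$ be the character of $\Gal(\overline F/F)$ sending the geometric Frobenius at $\nu$ to $\nu^m\bar\nu^n$. It has Hodge type $(m,n)$. The ray class group modulo $3$ is trivial, so these are all the algebraic Hecke characters of conductor dividing $3$.

The first cohomology of the universal abelian threefold splits as $\W\oplus\W'$, where $\W$ has Hodge numbers $h^{1,0}=1$ and $h^{0,1}=2$. For $a,b\geq0$ and $i\in\Z$, let $\V=\V_{a,b,i}$ be the constituent of highest weight in
$$\Sym^a\W\otimes\Sym^b\W'\otimes(\det\W\otimes\LL^{-1,-2})^{\otimes i}.$$
It is pure of weight $a+b$, and over $\C$ it depends on $i$ only modulo $3$. The center of $\Gamma$ kills all cohomology unless $a\equiv b\pmod3$, and we assume this congruence from now on. We also exclude the constant sheaf, that is, $a=b=0$ and $3\mid i$. Put
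$$(x_1,x_2,x_3)=(i+a+1,\ i,\ i-b-1),$$
$$(\Lambda_1,\Lambda_2,\Lambda_3)=(\LL^{a+b+2,0},\ \LL^{b+1,a+1},\ \LL^{0,a+b+2}).$$
Let $\delta_r=1$ if $3\mid x_r$, and $\delta_r=0$ otherwise.

Let $\mathcal L$ be the Hodge line bundle of $\W$, and $\mathcal U$ the dual of the quotient by $\mathcal L$. The Picard modular forms of weight $(j,k)$ and character $\det^l$ are the sections of $\Sym^j\mathcal U\otimes\mathcal L^k\otimes(\det\W)^l$. They form a space $M_{j,k,l}$, which contains the cusp forms $S_{j,k,l}$. An eigenform is \emph{genuine} if its base change to $\GL(3)$ over $F$ is cuspidal. We write $S^\gen_{j,k,l}$ for the span of these.

For $\nu$ of prime norm $p$ we normalize the Hecke operator $T(\nu)$ as in (Bergstr\"om and van der Geer 2022, Section 2.3). Thus an eigenform in $S_{b,a+3,l}$ with eigenvalue $\lambda$ has the Euler polynomial
\begin{equation}\label{euler}
1-\lambda T+\nu^{b+1}\bar\nu^{a+1}\bar\lambda T^2-\nu^{a+2b+3}\bar\nu^{2a+b+3}T^3.
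\end{equation}
Each system of eigenvalues $\phi$ has a $3$-dimensional Galois representation $R_\phi$ with these Euler polynomials. We define
$$\mathsf S=\bigoplus_\phi S^\gen_{b,a+3,i-1}[\phi]\otimes R_\phi.$$

Next consider the elliptic newforms $f$ of weight $k$, character $\omega^k$ and level dividing $9$ with $f\neq f\otimes\omega$. Let $\mathcal N_k$ contain one form from each pair $\{f,f\otimes\omega\}$, chosen of smallest level. To $f\in\mathcal N_k$ we attach two representations of $\fS_4$:
$$\begin{array}{c|ccc|cc}
&\multicolumn{3}{c|}{k\text{ even}}&\multicolumn{2}{c}{k\text{ odd}}\\
\text{level of }f&1&3&9&3&9\\\hline
\alpha_f&\s_{2,1^2}+\s_{1^4}&\s_{2,1^2}&\s_{3,1}&\s_4+\s_{3,1}&\s_{2,2}\\
\beta_f&0&0&\s_4&0&0
\end{array}$$
Let $M_f$ be the Galois representation of weight $k-1$ attached to $f$, restricted to $F$. Summing over $f\in\mathcal N_k$, put
$$\alpha_k=\sum\alpha_f,\qquad\beta_k=\sum\beta_f,\qquad\mathsf A_k=\sum\alpha_fM_f,\qquad\mathsf B_k=\sum\beta_fM_f,$$
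where juxtaposition means tensor product. Let $P_k=\s_4+\s_{3,1}$ for odd $k$, and $P_k=\s_{2,1^2}+\s_{1^4}$ for even $k$.

Finally there are two exceptional terms. In their definitions, congruences on $a$ and $b$ are modulo $6$, and those on $i$ are modulo $3$:
$$\mathsf N=\begin{cases}\s_{1^4}\LL^{0,a+1}&b=0,\ a\equiv0,\ i\equiv2,\\
\s_{1^4}\LL^{b+1,0}&a=0,\ b\equiv0,\ i\equiv1,\\0&\text{otherwise,}\end{cases}$$
$$\mathsf C=\begin{cases}
\s_{3,1}\Lambda_2&(a,b)\equiv(2,2),\ i\equiv0,\\
\s_{3,1}\Lambda_2+\s_4\Lambda_1&(a,b)\equiv(5,2),\ i\equiv0,\\
\s_{3,1}\Lambda_2+\s_4\Lambda_2&(a,b)\equiv(5,5),\ i\equiv0,\\
\s_{3,1}\Lambda_2+\s_4\Lambda_3&(a,b)\equiv(2,5),\ i\equiv0,\\
\s_{1^4}\Lambda_1&b=0,\ a\equiv3,\ i\equiv2,\\
\s_{1^4}\Lambda_3&a=0,\ b\equiv3,\ i\equiv1,\\0&\text{otherwise.}\end{cases}$$

\begin{thm}\label{main}
As representations of $\fS_4\times\Gal(\overline F/F)$, up to semisimplification:
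\begin{enumerate}
\item $H^q_c(X,\V)=0$ unless $q\in\{1,2,3\}$.
\item $H^1_c(X,\V)=\delta_2P_{a+b+3}\LL^{0,0}$.
\item $H^3_c(X,\V)=\mathsf N\,\LL^{1,1}$.
\item In degree $2$,
\begin{align*}
H^2_c(X,\V)=\mathsf S&+\delta_1\big(\mathsf A_{b+2}\LL^{0,a+1}+\beta_{b+2}\Lambda_1+P_{b+2}\LL^{0,a+1}\big)\\
&+\delta_2\big(\mathsf B_{a+b+3}+\alpha_{a+b+3}\Lambda_2\big)\\
&+\delta_3\big(\mathsf A_{a+2}\LL^{b+1,0}+\beta_{a+2}\Lambda_3+P_{a+2}\LL^{b+1,0}\big)+\mathsf C-\mathsf N.
\end{align*}
\end{enumerate}
\end{thm}

When $\mathsf N\neq0$, it cancels a summand of the term containing $P_2$. The alternating sum of the groups gives \eqref{conj}. In particular, the trace of $T(\nu)$ on each $\fS_4$-isotypic part of $S^\gen_{b,a+3,i-1}$ can be computed from point counts.

\begin{rem}
Here is a numerical check. The six lines through pairs of cusps stratify $X$, and this gives the Euler characteristic $2d_0-6d_1+3d_2$. Here $d_0$ is the rank of $\V$, and $d_1,d_2$ are the dimensions of the invariants under one, respectively two commuting, reflections of order $3$. For $\V_{2,2,0}$ this is $54-54+9=9$. The explicit terms of the theorem are $-P_7$, two copies of $P_4$, $\alpha_7=\s_{2,2}$ and $\mathsf C$. Their dimensions add up to $-4+8+2+3=9$.
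\end{rem}

\subsection{Application to Picard modular forms}

The same proof gives the Hecke decomposition of the cusp forms.

\begin{thm}\label{lifts}
The space $S_{b,a+3,i-1}$ is the direct sum of $S^\gen_{b,a+3,i-1}$ and the following Hecke eigenspaces. Each of the first three rows gives one summand, possibly zero, for each $f$.
$$\begin{array}{l|c|l}
\text{condition}&\fS_4\text{-type}&\text{eigenvalue of }T(\nu)\\\hline
\delta_1=1,\ f\in\mathcal N_{b+2}&\beta_f&a_p(f)\bar\nu^{a+1}+\nu^{a+b+2}\\
\delta_2=1,\ f\in\mathcal N_{a+b+3}&\beta_f&a_p(f)+\nu^{b+1}\bar\nu^{a+1}\\
\delta_3=1,\ f\in\mathcal N_{a+2}&\alpha_f&a_p(f)\nu^{b+1}+\bar\nu^{a+b+2}\\
\delta_2=1,\ (a,b)\equiv(5,2)\bmod6&\s_4&\nu^{a+b+2}+\nu^{b+1}\bar\nu^{a+1}+\bar\nu^{a+b+2}\\
\delta_1=1,\ b=0,\ a\equiv3\bmod6&\s_{1^4}&(p+1)\bar\nu^{a+1}+\nu^{a+2}
\end{array}$$
\end{thm}

For example, the ring of scalar-valued forms is known; see (Bergstr\"om and van der Geer 2022, Section 2.2). It gives $S_{0,6,0}=\s_{2,2}$ and $S_{0,9,0}=\s_{2,1^2}+\s_{3,1}$, which are $\alpha_5$ and $\alpha_8$. The generator $\zeta\in S_{0,6,1}$ belongs to the last row, and $\zeta^2$ to the second.

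We obtain two further consequences along the way.
\begin{enumerate}
\item Every $f\in\mathcal N_{a+2}$ has a symmetric square lift to $S^\gen_{a,a+3,2}$, with eigenvalues $a_p(f)^2-p^{a+1}$. The eigenspace is $\s_{3,1}$ if $f$ has even weight and level $3$. It is $\s_{2,1^2}+\s_{1^4}$ if $f$ has odd weight and level $9$, and $\s_4+\s_{3,1}$ in all other cases. Instances were observed by Bergstr\"om and van der Geer.
\item For $j\geq1$ we have $S_{j,1,l}=0$. The space $M_{j,1,l}$ is $\s_{1^4}$ if $j\equiv1\pmod6$ and $l\equiv1\pmod3$, and is zero otherwise.
\end{enumerate}

\section{R\'esum\'e of automorphic representations of $\mathrm U(3)$}

Nothing in this section is new. References are given at the start of each subsection.

\subsection{Parameters}
(Rogawski 1990, Chapter 13; Mok 2015.) A conjugate self-dual representation, local or global, will be called \emph{even} if it is conjugate-orthogonal and \emph{odd} if it is conjugate-symplectic. A Hecke character of $F$ is even if it is trivial on the id\`eles of $\Q$, and odd if it restricts to $\omega$.

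The group $G$ is quasi-split. Its discrete spectrum is partitioned according to parameters $\psi$ of five types:
\begin{enumerate}
\item $\Pi$, an even cuspidal representation of $\GL(3)$ over $F$;
\item $\rho\boxplus\eta$, with $\rho$ even and cuspidal on $\GL(2)$;
\item $\eta_1\boxplus\eta_2\boxplus\eta_3$, with distinct summands;
\item $\mu|\cdot|^{1/2}\boxplus\mu|\cdot|^{-1/2}\boxplus\eta$, with $\mu$ an odd character;
\item the parameters of one-dimensional representations.
\end{enumerate}
The letter $\eta$ always denotes an even character. A unitary Hecke character has \emph{exponent} $e$ if its value on the ideal $(z)$ is $(z/|z|)^{2e}$ for all $z$ congruent to $1$ modulo the conductor. More generally, the exponents of $\psi$ are those of the characters in its archimedean component.

\subsection{Packets and multiplicities}\label{packets}
(Rogawski 1990, Chapters 12--13; Rogawski 1992; Gelbart, Rogawski and Soudry 1997.) For each place $v$ there is a finite packet of representations attached to $\psi_v$. Each member $\pi_v$ determines a character of the component group of the centralizer of $\psi_v$, trivial on $-1$. If $\eta$ is a summand of $\psi$, let $\langle\eta,\pi_v\rangle$ be the value of this character on the element acting by $-1$ on $\eta$ and by $1$ on the other summands.

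Put $E=\Q_3(\varpi)$. Let $I(\chi,\eta)$ be the normalized principal series of $G(\Q_3)$ with parameter $\chi\oplus\chi^{-c}\oplus\eta$, where $\chi^{-c}(z)=\chi(\bar z)^{-1}$. We use the following facts.
\begin{enumerate}
\item[(P1)] For $p\neq3$, the packet has a member with a $G(\Z_p)$-fixed vector exactly when $\psi_p$ is unramified. This member is unique, and its signs are $+1$.
\item[(P2)] A tempered packet of $G(\Q_3)$ is in bijection with the characters of the component group which are trivial on $-1$. Exactly one member is generic, and it corresponds to the trivial character.
\item[(P3)] For unitary $\chi$, the packet of $\chi\oplus\chi^{-c}\oplus\eta$ consists of the constituents of $I(\chi,\eta)$. Each occurs once.
\item[(P4)] For odd $\mu$, the representation $I(\mu|\cdot|^{1/2},\eta)$ has two constituents: a generic square-integrable one $\pi^2$, and a nongeneric Langlands quotient $\pi^n$. There is a supercuspidal $\pi^s$ such that $\{\pi^2,\pi^s\}$ is the packet of $\mu\,\mathrm{St}_2\oplus\eta$, where $\mathrm{St}_2$ is the Steinberg parameter.
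\item[(P5)] A packet of type 4 is $\{\pi^n,\pi^s\}$ at a nonsplit place and $\{\pi^n\}$ at a split place. The sign is $+1$ for $\pi^n$ and $-1$ for $\pi^s$. At infinity, for distinct integral exponents, $\pi^s$ is in the discrete series.
\end{enumerate}
For types 1--3 with exponents $x_1>x_2>x_3$, the archimedean packet consists of three discrete series $\pi^{(1)},\pi^{(2)},\pi^{(3)}$. They are holomorphic, generic and antiholomorphic, respectively. Their signs are
\begin{equation}\label{signs}
\begin{array}{c|ccc}\text{exponent of }\eta&\pi^{(1)}&\pi^{(2)}&\pi^{(3)}\\\hline
x_1&-&+&+\\x_2&-&+&-\\x_3&+&+&-\end{array}
\end{equation}

A member $\pi=\bigotimes\pi_v$ of a global packet has multiplicity $m(\pi)\in\{0,1\}$ in the discrete spectrum. For types 1--3, we have $m(\pi)=1$ exactly when $\prod_v\langle\eta,\pi_v\rangle=1$ for each one-dimensional summand $\eta$. For type 4 the condition is $\prod_v\langle\eta,\pi_v\rangle=\varepsilon(\frac12,\mu\eta^{-1})$.

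If $L(\frac12,\mu\eta^{-1})\neq0$, then $\bigotimes_v\pi_v^n$ lies in the residual spectrum. It is the residue at $s=\frac12$ of the Eisenstein series induced from $(\mu|\cdot|^s,\eta)$, whose constant term involves
$$\frac{L(s,\mu\eta^{-1})\,\zeta(2s)}{L(s+1,\mu\eta^{-1})\,\zeta(2s+1)}.$$

\subsection{Cohomology}\label{coh}
(Langlands and Ramakrishnan 1992; Blasius and Rogawski 1992. For general coefficients see also Morel 2010.) Let $K^+\subset G(\Z_3)$ be the kernel of reduction modulo $\varpi$, and put $K=K^+\prod_{p\neq3}G(\Z_p)$. The intersection cohomology of $\V$ on the Baily--Borel compactification is
$$\IH^q=\bigoplus_{\pi_\f}\pi_\f^K\otimes H^q(\pi_\f),\qquad
H^q(\pi_\f)=\bigoplus_{\pi_\infty}m(\pi_\f\otimes\pi_\infty)H^q(\mathfrak g,K_\infty;\pi_\infty\otimes\V).$$
It is pure of weight $a+b+q$. The group $\fS_4$ acts on the first factor and the Galois group on the second.

The parameters which contribute have exponents $x_1,x_2,x_3$. The representation $\pi^{(r)}$ gives a line in degree $2$ with the Hodge type of $\Lambda_r$. The archimedean $\pi^n$ gives a line in each of the degrees $1$ and $3$. Moreover
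\begin{equation}\label{hol}
S_{b,a+3,i-1}=\bigoplus_{\pi_\f}m(\pi_\f\otimes\pi^{(1)})\,\pi_\f^K.
\end{equation}

Suppose $\pi_\f^K\neq0$, and let $t_1,t_2,t_3$ be the Satake parameters of $\psi$ at $\nu$. There is a semisimple $3$-dimensional Galois representation $R_\psi$ with Frobenius eigenvalues
\begin{equation}\label{norm}
\bar\nu^{\,a+b+2}(\nu/\bar\nu)^{-x_3}\,t_j,\qquad j=1,2,3.
\end{equation}
The semisimplification of $\bigoplus_qH^q(\pi_\f)$ is a direct summand of $R_\psi$, and its Hodge--Tate weights are given by its Hodge types. For a holomorphic eigenform the numbers \eqref{norm} are the reciprocal roots of \eqref{euler}.

Let us explain the scalar in \eqref{norm}. The references use the similitude group, and multiply the $t_j$ by an algebraic Hecke character formed from the central character. For the automorphic local system $\V\otimes\LL^{i,2i}$ this Hecke character has conductor dividing the level $\varpi$. For $\V$ it is therefore some $\LL^{m,n}$, and the Hodge types determine $(m,n)$. The choice between $\psi$ and its dual does not depend on $\V$, so it can be read off from the Hodge types when $a\neq b$.

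Finally, the dual BGG complex describes the Hodge filtration (Faltings and Chai 1990, Chapter VI; Bergstr\"om and van der Geer 2022, Section 3). We need one case:
\begin{equation}\label{bgg}
F^{b+1}H^1(X,\V_{0,b,i})=M_{b+1,1,i},\qquad F^{b+1}H^1_c(X,\V_{0,b,i})=S_{b+1,1,i}.
\end{equation}

\section{The case of level $\sqrt{-3}$}

A local parameter is \emph{tame} if it is trivial on wild inertia. A global parameter is tame if it is unramified away from $3$ and tame at $3$.

Let $\xi$ be the unramified quadratic character of $E^\times$. The fields $E$ and $\Q_3$ have the same residue field, so the only tame even characters of $E^\times$ are $1$ and $\xi$. Every odd character is ramified.

The class number of $F$ is one, and $\mathcal O^\times$ maps onto $(\mathcal O/\varpi)^\times$ with kernel of order $3$. Hence the tame conjugate self-dual Hecke characters are the powers of
$$\kappa\colon(z)\longmapsto(z/|z|)^3,\qquad z\equiv1\pmod\varpi.$$
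The character $\kappa$ is odd, because $\kappa((p))=\omega(p)$. Its square $(z)\mapsto(z/\bar z)^3$ is unramified and has local component $\xi$ at $\varpi$. So a tame even Hecke character of exponent $x$ exists exactly when $3\mid x$. It is then unique, and its component at $\varpi$ is $\xi^x$.

\subsection{Representations at the prime $3$}

The group $G(\Z_3)$ is a special maximal compact subgroup, and the only cuspidal representation of $\mathrm{SO}_3(\FF_3)$ is $\s_{2,2}$. By (Moy and Prasad 1996), an irreducible representation with a $K^+$-fixed vector is of one of two kinds:
\begin{itemize}
\item a constituent of $I(\chi,\eta)$ with $\chi$ and $\eta$ tame;
\item one of two supercuspidals $\sigma_\pm$, compactly induced from the representation $\s_{2,2}$ of $G(\Z_3)$ on which $-1$ acts by $\pm1$.
\end{itemize}
The parameter of $\sigma_\pm$ is the sum of an irreducible tame representation of dimension $2$ and a tame character (Adler and Lansky 2010; Lust and Stevens 2020). In particular, only tame parameters can contribute to our cohomology.

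The Borel subgroup reduces to $\fS_3\subset\fS_4$, and the element $\mathrm{diag}(-1,-1,1)$ maps to a transposition. By the Iwasawa decomposition, for tame $\chi$ and $\eta$ we get
\begin{equation}\label{ps}
I(\chi,\eta)^{K^+}=\begin{cases}\s_4+\s_{3,1}&\chi\text{ unramified,}\\ \s_{1^4}+\s_{2,1^2}&\chi\text{ ramified.}\end{cases}
\end{equation}

\begin{lem}\label{generic}
Every constituent of a tame principal series has a $K^+$-fixed vector. If $\pi$ is irreducible and $\pi^{K^+}$ contains an irreducible representation of $\fS_4$ of dimension greater than one, then $\pi$ is generic.
\end{lem}

\begin{proof}
Each constituent of $I(\chi,\eta)$ embeds in $I(\chi,\eta)$ or in $I(\chi^{-c},\eta)$. So its Jacquet module has a vector fixed by the diagonal matrices in $K^+$. Since $K^+$ has an Iwahori factorization, Jacquet's lemma gives the first claim.

Let $B$ be the Borel subgroup and $U$ its unipotent radical. The image of $U_0=U\cap G(\Z_3)$ in $\fS_4$ has order $3$. Inflate a nontrivial character of this image to $U_0$. It is trivial on $[U,U]\cap U_0\subset K^+$, so it extends to a character $\vartheta$ of $U$. Under the hypothesis of the second claim, $\pi^{K^+}$ contains a nonzero vector $v$ on which $U_0$ acts by $\vartheta$.

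If $\pi=\sigma_\pm$, evaluate at the identity, project onto the $\vartheta$-eigenline of $\s_{2,2}$, and integrate over $U$ against $\vartheta^{-1}$. This is a nonzero Whittaker functional.

Otherwise embed $\pi$ in a tame principal series. There $v$ is the unique $K^+$-fixed $\vartheta$-eigenvector up to scalar. It is supported on $BwU_0$, where $w$ is the nontrivial Weyl element. The Jacquet integral $\int_Uv(wu)\vartheta(u)^{-1}du$ equals $\mathrm{vol}(U_0)v(w)\neq0$, so $\pi$ is generic.
\end{proof}

\begin{prop}\label{local}
Let $\rho\oplus\eta$ be a tame tempered parameter of $G(\Q_3)$, with $\rho$ even of dimension $2$. Let $\Phi^\pm$ be the sum of the spaces $\pi^{K^+}$ over the members of its packet with $\langle\eta,\pi\rangle=\pm1$. Then:
$$\begin{array}{cl|cc}
&\rho&\Phi^+&\Phi^-\\\hline
(a)&\chi\oplus\chi^{-c},\ \chi\text{ unramified}&\s_4+\s_{3,1}&0\\
(b)&\chi\oplus\chi^{-c},\ \chi\text{ ramified}&\s_{2,1^2}+\s_{1^4}&0\\
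(c)&1\oplus\xi&\s_{3,1}&\s_4\\
(d)&\mu\,\mathrm{St}_2&\s_{2,1^2}&0\\
(e)&\text{irreducible on the Weil group}&\s_{2,2}&0
\end{array}$$
In case $(d)$ we also have $(\pi^n)^{K^+}=\s_{1^4}$ and $(\pi^s)^{K^+}=0$.
\end{prop}

\begin{proof}
In cases (a) and (b), the element acting by $-1$ on $\rho$ and by $1$ on $\eta$ lies in a torus of the centralizer. All signs are therefore $+1$, and the result follows from (P3) and \eqref{ps}.

In case (c) the parameter is $\eta\oplus\eta\oplus\eta\xi$. Its centralizer is $\mathrm O(2)\times\mathrm O(1)$, and the element defining the sign is a reflection in $\mathrm O(2)$. So the packet consists of two constituents of $I(\eta,\eta\xi)$, with opposite signs. By Lemma \ref{generic} their invariants are $\s_{3,1}$ and $\s_4$, and the first is generic. It has sign $+1$ by (P2).

In case (d), both $\pi^2$ and $\pi^n$ have nonzero invariants, and $\pi^n$ is not generic. By \eqref{ps} and Lemma \ref{generic}, the invariants are $\s_{2,1^2}$ and $\s_{1^4}$ respectively. The supercuspidal $\pi^s$ is neither of $\sigma_\pm$, since its parameter is different. So it has no invariants.

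In case (e) we first show that there is only one possible $\rho$. It is induced from a tame character $\theta$ of the unramified quadratic extension $E'$ of $E$, and $\theta^2\neq1$ on $\FF_9^\times$. By conjugate self-duality, $\theta$ is inverted by one of the two involutions of $E'$ which are nontrivial on $E$. One of these acts trivially on $\FF_9$ and is thus excluded. The other has fixed field $\Q_3(\sqrt3)$. It follows that $\theta$ has order $4$ on $\FF_9^\times$, which determines it there up to conjugacy over $E$. The value $\theta(\sqrt3)=\pm1$ is the parity of $\theta$, and hence of $\rho$, so it is $1$.

There are thus at most two parameters of kind (e), one for each $\eta\in\{1,\xi\}$. Both $\sigma_+$ and $\sigma_-$ are generic, so by (P2) one lies in each packet, with sign $+1$. No other member has $K^+$-fixed vectors.
\end{proof}

\subsection{Descent to elliptic modular forms}

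\begin{lem}\label{descent}
Let $x>y$ be integers with $x+y=3m$, and put $k=x-y+1$. Let $f_F$ denote the unitary base change of $f$. Then $f\mapsto\rho=f_F\otimes\kappa^m$ is a bijection from $\mathcal N_k$ to the set of tame even cuspidal representations of $\GL(2)$ over $F$ with exponents $x,y$. For the local component $\rho_\varpi$ we have $\Phi^+=\alpha_f$ and $\Phi^-=\beta_f$.
\end{lem}

\begin{proof}
The central character of such a $\rho$ is tame of exponent $3m$, so it is $\kappa^{2m}$. Then $\rho\otimes\kappa^{-m}$ is both self-dual and conjugate self-dual, hence invariant under conjugation. By (Langlands 1980) it is the base change of a cuspidal $\tau\not\cong\tau\otimes\omega$, unique up to twisting by $\omega$. The representation $\tau$ comes from a newform of weight $k$. Its central character is $1$ or $\omega$, and so equals $\omega^k$ by parity. It is tame, and for this central character tameness means that the level divides $9$.

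Conversely, for $f\in\mathcal N_k$ the representation $f_F$ is cuspidal and tame. Its Asai $L$-function is $L(s,\Sym^2f)L(s,\omega^{k+1})$, so $f_F$ is even exactly when $k$ is odd. Since $m\equiv k-1\pmod2$, the twist $f_F\otimes\kappa^m$ is even. This proves the bijection.

It remains to compute $\rho_\varpi$, which is tempered by the Ramanujan bound for $f$. Note that restriction from $\Q_3$ to $E$ squares the characters of tame inertia.

If $\tau_3$ is a principal series, then $\rho_\varpi=\chi\oplus\chi^{-c}$, where $\chi$ is an unramified twist of $\kappa_\varpi^m$. For even $k$ the minimal level is $1$, and we are in case (b) of Proposition \ref{local}. For odd $k$ the level is $3$, and we are in case (a).

If $\tau_3$ is special, then its central character is the square of a tame character, hence unramified. So $k$ is even and the minimal level is $3$. This is case (d).

If $\tau_3$ is supercuspidal, then the level is $9$ and the parameter is induced from the unramified quadratic extension. Its inertial characters have order $8$ for odd $k$, and order $4$ for even $k$. For odd $k$ they have order $4$ over $E$, so we are in case (e). For even $k$ they become quadratic over $E$, and trivial after twisting by $\kappa^m$. Thus $\rho_\varpi=\chi\oplus\chi\xi$ with $\chi$ unramified. Its determinant is $\kappa_\varpi^{2m}=\xi$, so $\chi^2=1$ and we are in case (c).
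\end{proof}

\subsection{Central values}

The next proof uses two classical ideas. One is the expression of Hecke $L$-values as Taylor coefficients of modular forms at CM points, as in (Rodriguez Villegas and Zagier 1993). The other is a Kummer congruence at a split prime, as in (Katz 1976). The statement may be known, and we include a proof for completeness.

\begin{prop}\label{lvalue}
Let $m$ be odd and positive. Then $\varepsilon(\frac12,\kappa^m)=(-1)^{(m-1)/2}$. If $m\equiv1\pmod4$, then $L(\frac12,\kappa^m)\neq0$.
\end{prop}

\begin{proof}
Replacing $m$ by $m+2$ multiplies the archimedean root number by $-1$. It multiplies the root number at $\varpi$ by $\xi(\varpi^2)=1$, since the conductor and the different are both $(\varpi)$. So the first claim follows from the second.

Let $m\equiv1\pmod4$ and write $3m=2r+1$, so that $r\equiv1\pmod6$. Then
$$3L(s+\tfrac12,\kappa^m)=\sum_{z\equiv1\bmod\varpi}\bar z^{\,r}z^{-r-1}|z|^{-2s}.$$
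Put $\tau_0=(3+\varpi)/6$. The elements $z$ are the numbers $3c\tau_0+d$ with $c,d\in\Z$ and $d\equiv1\pmod3$. Hecke's regularized Eisenstein series $\sum(3c\tau+d)^{-1}$ is a nonzero multiple of $\Theta=\sum_{z\in\mathcal O}q^{z\bar z}$. Hence $L(\frac12,\kappa^m)$ is a nonzero multiple of $(\partial^r\Theta)(\tau_0)$, where $\partial$ is the Maass--Shimura operator.

Let $u=q\prod_n(1-q^{3n})^9(1-q^n)^{-3}$, which has weight $3$. The ring of modular forms on $\Gamma_1(3)$ with coefficients in $\Z_{(7)}$ is $\Z_{(7)}[\Theta,u]$. The graded polynomial ring $\mathcal R=\Z_{(7)}[\Theta,u,E_2]$ is stable under $D=q\,d/dq$. Comparing the first few coefficients gives
$$E_4=\Theta^4+216\,\Theta u,\qquad E_6=\Theta^6-540\,\Theta^3u-5832\,u^2,$$
$$12D\Theta=\Theta E_2-\Theta^3+108u.$$
The function $\partial^r\Theta$ is obtained from $D^r\Theta\in\mathcal R$ by replacing $E_2$ with its nonholomorphic completion $E_2^*$. The point $\tau_0$ is elliptic of order $3$, so $\Theta$ and $E_2^*$ vanish there, while $u$ does not. Let $\mathrm{ev}\colon\mathcal R\to\Z_{(7)}$ send $(\Theta,u,E_2)$ to $(0,1,0)$. We must show that $\mathrm{ev}(D^r\Theta)\neq0$. Note that $\mathrm{ev}(E_4)=0$, that $\mathrm{ev}(E_6)\equiv-1\pmod7$, and that $\mathrm{ev}(D\Theta)=9$.

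We claim that $7\mid\mathrm{ev}(g)$ for every homogeneous $g\in\mathcal R$ whose $q$-expansion is divisible by $7$. For large $n$, the element $g'=E_6^n\,g(\Theta,u,E_4^2/E_6)$ is a modular form. As $q$-series, $E_6\equiv1$ and $E_4^2=E_8\equiv E_2$ modulo $7$. So the $q$-expansion of $g'$ is divisible by $7$, and hence $g'\in7\,\Z_{(7)}[\Theta,u]$. Since $\mathrm{ev}(g')=\mathrm{ev}(E_6)^n\mathrm{ev}(g)$, the claim follows.

By Fermat's little theorem, the claim applies to $g=D^{r+6}\Theta-E_6^2D^r\Theta$ for all $r\geq1$. By induction, $\mathrm{ev}(D^r\Theta)\equiv9\pmod7$ whenever $r\equiv1\pmod6$.
\end{proof}

\subsection{The discrete spectrum}\label{spectrum}

We now find the contribution of each type to $\IH^\bullet$. By (P1), a representation with $K$-fixed vectors is determined by $\psi$, $\pi_3$ and $\pi_\infty$. Only the signs at $3$ and $\infty$ enter the multiplicity formula.

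\subsubsection{Type 1 (stable)}
Each $\pi_\f$ occurs with all three discrete series. So $H^2(\pi_\f)$ has dimension $3$, and its semisimplification is $R_\psi$. By \eqref{hol}, the total contribution is $\mathsf S$.

For $f\in\mathcal N_{a+2}$, the adjoint lift $\Pi$ of $f_F$ is cuspidal, because $f$ has no complex multiplication (Gelbart and Jacquet 1978). It is even, having odd dimension and trivial central character, and its exponents are $a+1,0,-a-1$. Its component at $\varpi$ can be read off from the proof of Lemma \ref{descent}. In cases (a), (b) and (c) it is unramified. In case (d) it is Steinberg. In case (e) it is $\chi\oplus\chi^{-c}\oplus\xi$ with $\chi$ ramified. The Steinberg representation of $G(\Q_3)$ has invariants $\s_{3,1}$, since it is the complement of the trivial representation in a principal series. Together with (P3) and \eqref{ps}, this proves consequence (1) of Section 2.1.

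\subsubsection{Type 2 (lifts of elliptic forms)}
Suppose $\eta$ has exponent $x_r$. Since $\eta$ is tame, we must have $\delta_r=1$, and $\eta$ is then unique. The sum $x_1+x_2+x_3=a-b+3i$ is divisible by $3$. So Lemma \ref{descent} applies to the other two exponents $x>y$, and $\rho$ corresponds to some $f\in\mathcal N_{x-y+1}$. By \eqref{norm},
$$R_\psi=M_f\,\LL^{y-x_3,\,x_1-x}+\Lambda_r.$$
The representation $M_f$ is irreducible, because $f\neq f\otimes\omega$. Hence $H^2(\pi_\f)$ is the first summand if two discrete series occur with $\pi_\f$, and the second if only one occurs.

Those which occur are the ones having the same sign as $\pi_3$. From \eqref{signs} and Lemma \ref{descent} we get:
$$\begin{array}{c|c|ll|ll}
r&\text{weight of }f&\multicolumn{2}{c|}{\text{sign }+}&\multicolumn{2}{c}{\text{sign }-}\\\hline
1&b+2&\pi^{(2)},\pi^{(3)}:&\alpha_fM_f\LL^{0,a+1}&\pi^{(1)}:&\beta_f\Lambda_1\\
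2&a+b+3&\pi^{(2)}:&\alpha_f\Lambda_2&\pi^{(1)},\pi^{(3)}:&\beta_fM_f\\
3&a+2&\pi^{(1)},\pi^{(2)}:&\alpha_fM_f\LL^{b+1,0}&\pi^{(3)}:&\beta_f\Lambda_3
\end{array}$$

\subsubsection{Type 3 (three characters)}
All $x_r$ must be divisible by $3$. This means that $i\equiv0$ and $a\equiv b\equiv2$ modulo $3$. There is then exactly one parameter, and $R_\psi=\Lambda_1+\Lambda_2+\Lambda_3$. By Hodge types, $\pi^{(r)}$ contributes $\Lambda_r$ when it occurs. The local parameter at $3$ is $\xi^{x_1}\oplus\xi^{x_2}\oplus\xi^{x_3}$.

If all $x_r$ have the same parity, then $a$ and $b$ are odd. By case (a) of Proposition \ref{local}, all signs at $3$ are $+1$. Only $\pi^{(2)}$ occurs, and we get $(\s_4+\s_{3,1})\Lambda_2$.

Otherwise exactly two exponents have the same parity, and we are in case (c). The generic member gives $\s_{3,1}\Lambda_2$. The other member has invariants $\s_4$. Its sign is $-1$ at the two exponents of equal parity and $+1$ at the third. Compare this with the columns of \eqref{signs}. It occurs with $\pi^{(1)}$ if $x_1\equiv x_2$, with $\pi^{(3)}$ if $x_2\equiv x_3$, and not at all if $x_1\equiv x_3$ modulo $2$. This accounts for the first four lines in the definition of $\mathsf C$.

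\subsubsection{Type 4 (nontempered)}
Two exponents must be adjacent. Suppose first that $b=0$ and that $\eta$ has exponent $x_1$. Then $3\mid a$. A tame parameter exists exactly when $\delta_1=1$, that is, when $i\equiv2\pmod3$, and it is unique. We have
$$\mu\eta^{-1}=\kappa^{-(2a+3)/3},\qquad R_\psi=\LL^{0,a+1}+\Lambda_1+\LL^{1,a+2}.$$
The three summands have the weights of $\IH^1$, $\IH^2$ and $\IH^3$ respectively. By Proposition \ref{local} we must have $\pi_3=\pi^n$, with invariants $\s_{1^4}$. The characters $\kappa^m$ and $\kappa^{-m}$ are conjugate, so they have the same $L$-function and Proposition \ref{lvalue} applies.

If $a\equiv3\pmod6$, the root number is $-1$, so $\pi_\infty=\pi^s$. By purity the contribution is $\s_{1^4}\Lambda_1$ in degree $2$. Its Hodge type shows that $\pi^s=\pi^{(1)}$.

If $a\equiv0\pmod6$, the root number is $+1$, so $\pi_\infty=\pi^n$. By purity we get $\s_{1^4}\LL^{0,a+1}$ in degree $1$ and $\s_{1^4}\LL^{1,a+2}$ in degree $3$. The central value is nonzero, so this representation is residual.

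Now suppose that $a=0$ and that $\eta$ has exponent $x_3$. Here $i\equiv1\pmod3$, $\mu\eta^{-1}=\kappa^{(2b+3)/3}$ and $R_\psi=\LL^{b+1,0}+\Lambda_3+\LL^{b+2,1}$. The same argument gives $\s_{1^4}\Lambda_3$ if $b\equiv3\pmod6$. If $b\equiv0\pmod6$, it gives a residual representation carrying the other two summands.

\subsubsection{Type 5 (one-dimensional)}
These representations have cohomology in degree $0$. They occur only for the constant sheaf, which we have excluded.

\begin{proof}[Proof of Theorem \ref{lifts}]
By \eqref{hol}, it suffices to collect the representations above with $\pi_\infty=\pi^{(1)}$. Type 2 gives the first three rows, type 3 the fourth, and type 4 the fifth. In each case the eigenvalue of $T(\nu)$ is the trace of Frobenius on $R_\psi$.
\end{proof}

\subsection{The boundary and the proof of the main theorem}

Adding up the contributions, we find $\IH^0=\IH^4=0$, $\IH^1=\mathsf N$, $\IH^3=\mathsf N\LL^{1,1}$, and
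\begin{equation}\label{ih}
\begin{aligned}
\IH^2=\mathsf S+\mathsf C&+\delta_1(\mathsf A_{b+2}\LL^{0,a+1}+\beta_{b+2}\Lambda_1)+\delta_2(\mathsf B_{a+b+3}+\alpha_{a+b+3}\Lambda_2)\\
&+\delta_3(\mathsf A_{a+2}\LL^{b+1,0}+\beta_{a+2}\Lambda_3).
\end{aligned}
\end{equation}
The boundary of the compactification is a finite set. So $\IH^q$ is ordinary cohomology for $q<2$ and compactly supported cohomology for $q>2$. For $q=2$ it is the image of the latter in the former. Let $H^q_\partial$ be the sum over the cusps of the stalks of $R^qj_*\V$, where $j$ is the map from $X$ to its compactification. We get an exact sequence
\begin{equation}\label{les}
0\to H^0_\partial\to H^1_c(X,\V)\to\IH^1\to H^1_\partial\to H^2_c(X,\V)\to\IH^2\to0.
\end{equation}
The following computation is a special case of (Harder 1987).

\begin{lem}\label{boundary}
We have $H^0_\partial=\delta_2P_{a+b+3}\LL^{0,0}$ and $H^1_\partial=\delta_1P_{b+2}\LL^{0,a+1}+\delta_3P_{a+2}\LL^{b+1,0}$.
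\end{lem}

\begin{proof}
At a cusp, $\W$ has a flag with graded pieces of Hodge types $(0,0)$, $(0,1)$ and $(1,1)$. With respect to this flag, $\V$ has highest weight $(x_1-1,x_2,x_3+1)$, and the highest weight line has type $(0,0)$. By Kostant's theorem, the cohomology of the unipotent radical in degree $q$ is a sum of lines, one for each permutation $w$ of length $q$. The line indexed by $w$ has weight $(x_{w(1)}-1,x_{w(2)},x_{w(3)}+1)$, and hence Hodge type $(x_{w(3)}-x_3,\ x_1-x_{w(1)})$.

The Levi quotient of the stabilizer of the cusp in $\Gamma$ acts on the three graded pieces by $(t,t',t)$, with $t^3=t'^3=1$. So the line survives exactly when $3\mid x_{w(2)}$. A transposition fixing the cusp acts on it by $(-1)^{x_{w(1)}+x_{w(3)}}$. Inducing from $\fS_3$ to $\fS_4$ gives $P_k$ with $k=|x_{w(1)}-x_{w(3)}|+1$.

By (Pink 1992), the Galois group acts through an algebraic Hecke character. Its conductor divides $3$, as in Section \ref{coh}, so it is determined by the Hodge type. The lemma follows by taking the permutations of length $0$ and $1$.
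\end{proof}

\begin{prop}\label{inner}
The map $H^1_c(X,\V)\to H^1(X,\V)$ is zero.
\end{prop}

\begin{proof}
We may assume that $\mathsf N\neq0$. Complex conjugation exchanges $\V_{a,b,i}$ and $\V_{b,a,-i}$, so we may assume that $a=0$ and $\mathsf N=\s_{1^4}\LL^{b+1,0}$. Morphisms of mixed Hodge structures are strict. By \eqref{bgg}, the image of our map is therefore the image of $S_{b+1,1,i}$.

A nonzero element of $S_{b+1,1,i}$ defines a cuspidal harmonic $1$-form with values in $\V$. It would therefore give a cuspidal representation contributing to $\IH^1$. But we saw in Section \ref{spectrum} that every representation contributing to $\IH^1$ is residual and has multiplicity one in the discrete spectrum. So $S_{b+1,1,i}=0$.
\end{proof}

Together with \eqref{bgg} and the formula for $\IH^1$, this also proves consequence (2) of Section 2.1. The constant sheaf causes no exception, since $\mathbf P^2$ minus four points has no first cohomology.

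\begin{proof}[Proof of Theorem \ref{mainthm}\label{mainthm-proof}]
The statements in degrees $0$, $3$ and $4$ follow from the computation of $\IH^\bullet$. By Proposition \ref{inner}, the sequence \eqref{les} gives $H^1_c(X,\V)=H^0_\partial$. Up to semisimplification it also gives
$$H^2_c(X,\V)=\IH^2+H^1_\partial-\mathsf N.$$
Substituting \eqref{ih} and Lemma \ref{boundary} completes the proof of Theorem \ref{main}.
\end{proof}
\makeatletter\def\@currentlabel{2.1}\makeatother\label{mainthm}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em}
\item Adler, J. D. and Lansky, J. M. (2010). Depth-zero base change for ramified $U(2,1)$. \emph{Trans. Amer. Math. Soc.} \textbf{362}.
\item Bergstr\"om, J. and van der Geer, G. (2022). Picard modular forms and the cohomology of local systems on a Picard modular surface. \emph{Comment. Math. Helv.} \textbf{97}, 305--381.
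\item Blasius, D. and Rogawski, J. D. (1992). Tate classes and arithmetic quotients of the two-ball. In Langlands and Ramakrishnan (1992).
\item Cl\'ery, F. and van der Geer, G. (2013). Generators for modules of vector-valued Picard modular forms. \emph{Nagoya Math. J.} \textbf{212}.
\item Deligne, P. (1971). Formes modulaires et repr\'esentations $\ell$-adiques. \emph{S\'eminaire Bourbaki}, expos\'e 355.
\item Faltings, G. and Chai, C.-L. (1990). \emph{Degeneration of abelian varieties}. Springer.
\item Finis, T. (1998). Some computational results on Hecke eigenvalues of modular forms on a unitary group. \emph{Manuscripta Math.} \textbf{96}.
\item Gelbart, S. and Jacquet, H. (1978). A relation between automorphic representations of $\GL(2)$ and $\GL(3)$. \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{11}.
\item Gelbart, S., Rogawski, J. D. and Soudry, D. (1997). Endoscopy, theta-liftings, and period integrals for the unitary group in three variables. \emph{Ann. of Math.} \textbf{145}.
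\item Harder, G. (1987). Eisensteinkohomologie f\"ur Gruppen vom Typ $\mathrm{GU}(2,1)$. \emph{Math. Ann.} \textbf{278}.
\item Katz, N. M. (1976). $p$-adic interpolation of real analytic Eisenstein series. \emph{Ann. of Math.} \textbf{104}.
\item Keranen, J. (2016). Compact support cohomology of Picard modular surfaces. arXiv:1601.00576.
\item Kudla, S. S. (1979). On certain arithmetic automorphic forms for $\mathrm{SU}(1,q)$. \emph{Invent. Math.} \textbf{52}.
\item Langlands, R. P. (1980). \emph{Base change for $\GL(2)$}. Ann. of Math. Studies 96.
\item Langlands, R. P. and Ramakrishnan, D., eds. (1992). \emph{The zeta functions of Picard modular surfaces}. CRM, Montr\'eal.
\item Lust, J. and Stevens, S. (2020). On depth zero $L$-packets for classical groups. \emph{Proc. London Math. Soc.} \textbf{121}.
\item Mok, C. P. (2015). Endoscopic classification of representations of quasi-split unitary groups. \emph{Mem. Amer. Math. Soc.} \textbf{235}.
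\item Morel, S. (2010). \emph{On the cohomology of certain non-compact Shimura varieties}. Ann. of Math. Studies 173.
\item Moy, A. and Prasad, G. (1996). Jacquet functors and unrefined minimal $K$-types. \emph{Comment. Math. Helv.} \textbf{71}.
\item Petersen, D. (2015). Cohomology of local systems on the moduli of principally polarized abelian surfaces. \emph{Pacific J. Math.} \textbf{275}.
\item Pink, R. (1992). On $\ell$-adic sheaves on Shimura varieties and their higher direct images in the Baily--Borel compactification. \emph{Math. Ann.} \textbf{292}.
\item Rodriguez Villegas, F. and Zagier, D. (1993). Square roots of central values of Hecke $L$-series. In \emph{Advances in number theory}. Oxford University Press.
\item Rogawski, J. D. (1990). \emph{Automorphic representations of unitary groups in three variables}. Ann. of Math. Studies 123.
\item Rogawski, J. D. (1992). The multiplicity formula for $A$-packets. In Langlands and Ramakrishnan (1992).
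\end{list}

\end{document}
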